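\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\bw}{\mathbf w}

\begin{document}

\title[Multiple Character Sums and a Determinant]
{On Multiple Character Sums and a Determinant of Vandermonde Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the bound of Shkredov and Shparlinski (2016) on
weighted sums of $\chi(a+b+cd)$ and $\chi(a+b(c+d))$ over four sets in a
prime field. No incidence theorem is used. The required combinatorial
estimate comes from comparing the degree of one explicit polynomial in one
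variable with its number of zeros. The only result quoted is the Weil bound.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and previous results}

Fix a nontrivial multiplicative character $\chi$ of the prime field $\F_p$,
and put $\chi(0)=0$. We study the sums
\[
S_f=\sum_{a\in\cA}\sum_{b\in\cB}\sum_{c\in\cC}\sum_{d\in\cD}
\alpha_a\beta_{b,c,d}\,\chi\bigl(a+f(b,c,d)\bigr),
\]
where $\cA,\cB,\cC,\cD\subseteq\F_p^*$ are nonempty sets with $A,B,C,D$
elements, the complex weights satisfy
\begin{equation}\label{eq:weights}
|\alpha_a|\le1,\qquad |\beta_{b,c,d}|\le1,
\end{equation}
and
\begin{equation}\label{eq:f}
f(b,c,d)=b+cd\qquad\text{or}\qquad f(b,c,d)=b(c+d).
\end{equation}
We set $N=BCD$ and $M=\max\{B,C,D\}$.

Following work of Hanson~\cite{Han}, Shkredov and Shparlinski~\cite{ShSh}
proved the bound stated below as Theorem~\ref{thm:main}. Let $r(\lambda)$
count the triples in $\cB\times\cC\times\cD$ with $f(b,c,d)=\lambda$. The
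difficulty of their theorem lies in the estimate
\begin{equation}\label{eq:energy}
\sum_{\lambda\in\F_p}r(\lambda)^2\ll N^{3/2}+NM\qquad(N\le p^2),
\end{equation}
which they quote from~\cite{RNRS} and~\cite{AYMRS,PetShp}. There it is
deduced from the point--plane theorem of Rudnev~\cite{Rud}. That theorem,
even with the shortened proof of de~Zeeuw~\cite{dZ}, depends on the theory of
ruled surfaces through the work of Guth and Katz~\cite{GK} and
Koll\'ar~\cite{Kol}.

A more elementary route has recently become available. Lewko~\cite{Lew}
proved a Szemer\'edi--Trotter theorem over all fields, Miao and
Xie~\cite{MX} independently obtained one over $\F_p$, and a two-page proof has
since appeared~\cite{Two}. One can recover~\eqref{eq:energy} by first proving
this theorem, then applying it to each of the sets
$\cD\times\{\lambda\ne0:r(\lambda)\ge t\}$, and finally summing over the
levels~$t$.

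Here we reach the second moment~\eqref{eq:energy} directly. We write down a
determinant of Vandermonde type whose order of vanishing is already
\emph{quadratic} in the number of concurrent lines. The product structure of
$\cB\times\cC$ lets us check, with one Wronskian, that it is not identically
zero. Thus we need neither an incidence bound nor a decomposition into level
sets. The reduction to squarefree polynomials, the generic direction and the
B\'ezout-type count used in~\cite{Lew} do not occur either.

The closest earlier argument that we know is that of Lewko~\cite{Lew}. From
it we take the idea of treating the slope as an extra variable of small
degree, and the local expansion~\eqref{eq:local}. Extracting a large factor
from a determinant by expanding its rows is the determinant method of Bombieri
and Pila~\cite{BP} and Heath-Brown~\cite{HB}. Our use of the Wronskian is the
classical one from the lemmas of Dyson~\cite{Dys} and Roth~\cite{Roth}. We
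have seen only excerpts of~\cite{Two}, so we cannot rule out some overlap with
it in individual steps. The passage from~\eqref{eq:energy} to character sums
is the same as in~\cite{ShSh}, and we include it in full.

\subsection{General notation}

We write $P\ll Q$ if $|P|$ is at most a constant times $Q$, where the constant
may depend only on the integer $\nu$ below. We put $t_+=\max\{t,0\}$. The
letters $X,Y,Z$ denote indeterminates.

\subsection{Main result}

We prove~\cite[Theorem~1.1]{ShSh} in its full range. The condition $N\le p^2$
is the standing assumption made just before the statement in~\cite{ShSh}; it
cannot be omitted, as we show in Section~\ref{sec:comments}.

\begin{theorem}\label{thm:main}
Suppose that $N\le p^2$ and that~\eqref{eq:weights} holds. Then, for both
polynomials~\eqref{eq:f} and every fixed integer $\nu\ge1$,
\begin{multline*}
S_f\ll\left(N^{1-1/(4\nu)}+N^{1-1/(2\nu)}M^{1/(2\nu)}\right)\\
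\times
\begin{cases}
A^{1/2}p^{1/2},&\nu=1,\\
Ap^{1/(4\nu)}+A^{1/2}p^{1/(2\nu)},&\nu\ge2.
\end{cases}
\end{multline*}
\end{theorem}

For instance, the case $\nu=1$ saves a power of $p$ when the four sets have a
common size of at least $p^{2/5+\varepsilon}$.

\section{Preliminaries}

\subsection{A determinant attached to a set of lines}

By a \emph{line} of \emph{slope} $u$ we mean a polynomial
$\ell=uX+v\in\F_p[X]$. For a set $\cK$ of lines, let
\[
\rho_\cK(x,y)=\#\{\ell\in\cK:\ \ell(x)=y\}.
\]
Given integers $k\ge1$ and $m\ge0$, we attach to the line $uX+v$ the row
\begin{equation}\label{eq:row}
\bigl(u^i(uX+v)^j\bigr)_{0\le i<k,\ 0\le j<m}.
\end{equation}
If $\cK$ consists of $km$ lines, we let $\Delta_\cK\in\F_p[X]$ be the
determinant of their rows, taken in any order (and $\Delta_\cK=1$ if $m=0$).

\begin{lemma}\label{lem:zeros}
If $\Delta_\cK\ne0$, then
\[
\sum_{x,y\in\F_p}\bigl(\rho_\cK(x,y)-k\bigr)_+^2\le km^2.
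\]
\end{lemma}

\begin{proof}
Fix $x\in\F_p$. For each $y\in\F_p$, expand in powers of $Z$:
\begin{equation}\label{eq:local}
\Bigl(Z^i\bigl(y+Z(X-x)\bigr)^j\Bigr)_{0\le i<k,\ 0\le j<m}
=\sum_{s\ge0}Z^s\,\bw_{y,s}(X).
\end{equation}
Since $i\le k-1$, the vector $\bw_{y,s}$ is divisible by
$(X-x)^{(s-k+1)_+}$. A line $\ell$ of slope $u$ with $\ell(x)=y$ equals
$y+u(X-x)$, so its row is $\sum_s u^s\bw_{y,s}$.

Write every row of $\Delta_\cK$ in this way and expand by multilinearity. In a
nonzero term no vector $\bw_{y,s}$ is repeated. So the $\rho=\rho_\cK(x,y)$
rows belonging to a given $y$ have distinct indices $s$, and they supply at
least
\[
\sum_{s=0}^{\rho-1}(s-k+1)_+\ge\tfrac12(\rho-k)_+^2
\]
factors $X-x$. Hence $\Delta_\cK$ vanishes at $x$ to order at least
$\frac12\sum_y(\rho_\cK(x,y)-k)_+^2$. Now sum over $x$ and use
$\deg\Delta_\cK\le k\sum_{j<m}j\le km^2/2$.
\end{proof}

\begin{lemma}\label{lem:nonzero}
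Let $\cL$ be a set of lines with $U$ distinct slopes and $V$ lines of each
slope. Suppose that
\[
k\le\min\{U,V\},\qquad m\le p,\qquad km\le(U-k+1)(V-k+1).
\]
Then $\Delta_\cK\ne0$ for some set $\cK\subseteq\cL$ of $km$ lines.
\end{lemma}

\begin{proof}
If not, the columns of the matrix formed by the rows~\eqref{eq:row} of all
lines of $\cL$ are linearly dependent over $\F_p(X)$. Clearing denominators
gives a nonzero $F\in\F_p[X,Y,Z]$ with $\deg_YF<m$, $\deg_ZF<k$ and
\[
F(X,uX+v,u)=0\qquad\text{for all }uX+v\in\cL.
\]
Thus, for each of the $U$ slopes $u$, the polynomial $F(X,Y,u)$ has $V$
distinct factors $Y-uX-v$. Let $H$ be the part of $F$ of highest total degree
in $X,Y$. Then $H(X,Y,u)$ is either zero or the leading form of $F(X,Y,u)$, so
it is divisible by $(Y-uX)^V$. Therefore
\[
(Y-u)^V\mid G_u(Y),\qquad\text{where }G_u(Y)=H(1,Y,u).
\]
As $H(1,Y,Z)$ is nonzero and has degree less than $k$ in $Z$, at least $U-k+1$
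of the $G_u$ are nonzero, and they span a space of dimension $h$ with
$1\le h\le k$.

Choose a basis $g_1,\dots,g_h$ of this space consisting of monic polynomials
of degrees $e_1<\dots<e_h<m$, and form the Wronskian
\[
W=\det\bigl(g_j^{(i)}\bigr)_{0\le i<h,\ 1\le j\le h}.
\]
Its degree is less than $km$. Its coefficient of
$Y^{e_1+\dots+e_h-h(h-1)/2}$ is
\begin{equation}\label{eq:lead}
\det\bigl(e_j(e_j-1)\cdots(e_j-i+1)\bigr)=\prod_{1\le i<j\le h}(e_j-e_i),
\end{equation}
which is nonzero in $\F_p$ because $m\le p$. So $W\ne0$.

A change of basis multiplies $W$ by a nonzero constant, and every nonzero
$G_u$ belongs to some basis. The column containing $G_u$ and its first $h-1$
derivatives is divisible by $(Y-u)^{V-k+1}$, and hence so is $W$. This gives
$(U-k+1)(V-k+1)\le\deg W<km$, a contradiction.
\end{proof}

\subsection{The number of solutions to some equations}

We now prove~\eqref{eq:energy}, for both choices of $f$ at once.

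\begin{lemma}\label{lem:energy}
If $N\le p^2$, then
\[
\sum_{\lambda\in\F_p}r(\lambda)^2\le7N^{3/2}+7NM.
\]
\end{lemma}

\begin{proof}
Let $\cL$ consist of the $BC$ distinct lines $f(b,c,X)$ with $b\in\cB$ and
$c\in\cC$. It has $U$ slopes and $V$ lines of each slope, where $(U,V)$ is
$(C,B)$ or $(B,C)$. We have $r(\lambda)=\sum_{d\in\cD}\rho_\cL(d,\lambda)$.

Once $b$ is fixed, each of $c,d$ determines the other in the equation
$f(b,c,d)=0$, so $r(0)^2\le BC\cdot BD=BN$. By the Cauchy inequality,
\begin{equation}\label{eq:cauchy}
\sum_{\lambda\in\F_p}r(\lambda)^2\le BN+DQ,\qquad\text{where }
Q=\sum_{d\in\cD}\sum_{\lambda\ne0}\rho_\cL(d,\lambda)^2.
\end{equation}
For $d\lambda\ne0$, each of $b,c$ determines the other in $f(b,c,d)=\lambda$,
so $\rho_\cL(d,\lambda)\le\mu$, where $\mu=\min\{B,C\}$. We put
$k=\lceil(BC/D)^{1/2}\rceil$ and claim that
\begin{equation}\label{eq:Q}
Q\le BCN^{1/2}+6kN.
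\end{equation}
Since $kD\le N^{1/2}+D$, the lemma follows from~\eqref{eq:cauchy}
and~\eqref{eq:Q}.

If $k>\mu$, then $Q\le\mu N\le kN$. Otherwise let
\[
m=\left\lfloor\frac{(B-k+1)(C-k+1)}{k}\right\rfloor
\le\frac{BC}{k}\le N^{1/2}\le p,
\]
and take $\cK\subseteq\cL$ from Lemma~\ref{lem:nonzero}. The number of lines
left out is
\[
BC-km\le(k-1)(B+C)+k\le k(B+C).
\]
At each point $(d,\lambda)$ occurring in $Q$ we have
$\rho_\cK\le\rho_\cL\le\mu$, and so
\[
\rho_\cL^2\le(\rho_\cK-k)_+^2+2k\rho_\cK+2\mu(\rho_\cL-\rho_\cK).
\]
A line passes through at most $D$ of these points. Summing, and using
Lemma~\ref{lem:zeros}, we get
\[
Q\le km^2+2kN+2\mu k(B+C)D.
\]
As $km^2\le BCN^{1/2}$ and $\mu(B+C)\le2BC$, this proves~\eqref{eq:Q}.
\end{proof}

\subsection{Moments of character sums}

We use the Weil bound in the following form~\cite[Theorem~11.23]{IK}. If
$\chi$ has order $e>1$, and the monic polynomial $g\in\F_p[X]$ has $s$
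distinct roots in $\overline{\F}_p$ and is not an $e$th power, then
\begin{equation}\label{eq:weil}
\Bigl|\sum_{\lambda\in\F_p}\chi(g(\lambda))\Bigr|\le(s-1)p^{1/2}.
\end{equation}
The next argument is standard and originates with Davenport and
Erd\H{o}s~\cite{DE}. Put
$\sigma(\lambda)=\sum_{a\in\cA}\alpha_a\chi(a+\lambda)$.

\begin{lemma}\label{lem:moment}
Under~\eqref{eq:weights}, for every fixed integer $\nu\ge1$,
\[
\sum_{\lambda\in\F_p}|\sigma(\lambda)|^{2\nu}\ll
\begin{cases}
Ap,&\nu=1,\\
A^{2\nu}p^{1/2}+A^\nu p,&\nu\ge2.
\end{cases}
\]
\end{lemma}

\begin{proof}
Since $\overline\chi=\chi^{e-1}$, the left side is at most
\[
\sum_{a_1,\dots,a_{2\nu}\in\cA}\ \biggl|\sum_{\lambda\in\F_p}
\chi\biggl(\prod_{i=1}^\nu(\lambda+a_i)(\lambda+a_{\nu+i})^{e-1}\biggr)
\biggr|.
\]
At most $\nu^{2\nu}A^\nu$ tuples have $\nu$ or fewer distinct entries, and
each contributes at most $p$. In any other tuple some entry occurs exactly
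once. It gives a root of multiplicity $1$ or $e-1$, so by~\eqref{eq:weil} the
tuple contributes at most $2\nu p^{1/2}$.

When $\nu=1$ and $a_1\ne a_2$, the inner sum is exactly $-1$, because
$(\lambda+a_1)/(\lambda+a_2)$ runs once through $\F_p\setminus\{1\}$ for
$\lambda\ne-a_2$. The total is then at most $Ap+A^2\le2Ap$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Grouping the triples $(b,c,d)$ by the value of $f$ and
using~\eqref{eq:weights}, we have
\[
|S_f|\le\sum_{\lambda\in\F_p}r(\lambda)|\sigma(\lambda)|.
\]
Write $r=r^{1-1/\nu}(r^2)^{1/(2\nu)}$. Since $\sum_\lambda r(\lambda)=N$, the
H\"older inequality gives
\[
|S_f|^{2\nu}\le N^{2\nu-2}\sum_{\lambda\in\F_p}r(\lambda)^2
\sum_{\lambda\in\F_p}|\sigma(\lambda)|^{2\nu}.
\]
Hence, by Lemma~\ref{lem:energy},
\[
|S_f|^{2\nu}\le7\left(N^{2\nu-1/2}+N^{2\nu-1}M\right)
\sum_{\lambda\in\F_p}|\sigma(\lambda)|^{2\nu}.
\]
Inserting Lemma~\ref{lem:moment} and taking $2\nu$th roots completes the
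proof. \qed

\section{Comments}\label{sec:comments}

For $k=1$, the polynomial $\Delta_\cK$ is the Vandermonde product of the
differences of the lines, and counting its zeros expresses the fact that two
lines meet at most once. For a given number of lines, allowing $k$ powers of
the slope divides the degree bound by about $k$, while only about $k$ lines are
lost at each point. This is the whole source of the gain. The characteristic
enters Lemma~\ref{lem:energy} only through the nonvanishing
of~\eqref{eq:lead}. Since Lemma~\ref{lem:nonzero} relies on the parallel
classes in $\cL$, we do not claim a new proof of the general theorems
of~\cite{Rud} or~\cite{Lew}.

To see that Theorem~\ref{thm:main} needs a restriction on $N$, take
$\cA=\{1\}$, $\cB=\cC=\cD=\F_p^*$, $\alpha_1=1$ and
$\beta_{b,c,d}=\overline\chi(1+f(b,c,d))$. Then $S_f\ge(p-1)^2(p-2)$, whereas
the stated bound has order $p^{3-1/(4\nu)}$.

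The proof nevertheless applies when $N>p^2$ if we choose
$k=\lceil BC/p\rceil$. Then $BC/k\le p\le N^{1/2}$, so~\eqref{eq:Q} still
holds, and $kD\le N/p+D$. This adds $6N^2/p$ to the bound of
Lemma~\ref{lem:energy}. Consequently, Theorem~\ref{thm:main} holds for sets of
all sizes once $Np^{-1/(2\nu)}$ is added to its first factor.

\begin{thebibliography}{99}

\bibitem{AYMRS} E. Aksoy Yazici, B. Murphy, M. Rudnev and I. D. Shkredov,
`Growth estimates in positive characteristic via collisions',
\emph{Int. Math. Res. Not.} (2017), 7148--7189.

\bibitem{BP} E. Bombieri and J. Pila,
`The number of integral points on arcs and ovals',
\emph{Duke Math. J.} \textbf{59} (1989), 337--357.

\bibitem{DE} H. Davenport and P. Erd\H{o}s,
`The distribution of quadratic and higher residues',
\emph{Publ. Math. Debrecen} \textbf{2} (1952), 252--265.

\bibitem{Dys} F. J. Dyson,
`The approximation to algebraic numbers by rationals',
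\emph{Acta Math.} \textbf{79} (1947), 225--240.

\bibitem{GK} L. Guth and N. H. Katz,
`On the Erd\H{o}s distinct distances problem in the plane',
\emph{Ann. of Math.} \textbf{181} (2015), 155--190.

\bibitem{Han} B. Hanson,
`Estimates for character sums with various convolutions',
2015, arXiv:1509.04354.

\bibitem{HB} D. R. Heath-Brown,
`The density of rational points on curves and surfaces',
\emph{Ann. of Math.} \textbf{155} (2002), 553--595.

\bibitem{IK} H. Iwaniec and E. Kowalski,
\emph{Analytic number theory}, Amer. Math. Soc., Providence, RI, 2004.

\bibitem{Kol} J. Koll\'ar,
`Szemer\'edi--Trotter-type theorems in dimension 3',
\emph{Adv. Math.} \textbf{271} (2015), 30--61.

\bibitem{Lew} M. Lewko,
`A Szemer\'edi--Trotter theorem in arbitrary fields',
2026, arXiv:2609.27023.

\bibitem{MX} C. Miao and R. Xie,
`The Szemer\'edi--Trotter estimate in finite field with its applications',
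2026, arXiv:2609.35190.

\bibitem{PetShp} G. Petridis and I. E. Shparlinski,
`Bounds on trilinear and quadrilinear exponential sums',
2016, arXiv:1604.08469.

\bibitem{RNRS} O. Roche-Newton, M. Rudnev and I. D. Shkredov,
`New sum-product type estimates over finite fields',
\emph{Adv. Math.} \textbf{293} (2016), 589--605.

\bibitem{Roth} K. F. Roth,
`Rational approximations to algebraic numbers',
\emph{Mathematika} \textbf{2} (1955), 1--20.

\bibitem{Rud} M. Rudnev,
`On the number of incidences between points and planes in three dimensions',
\emph{Combinatorica} \textbf{38} (2018), 219--254.

\bibitem{ShSh} I. D. Shkredov and I. E. Shparlinski,
`On some multiple character sums',
2016, arXiv:1610.01061.

\bibitem{dZ} F. de Zeeuw,
`A short proof of Rudnev's point-plane incidence bound',
2016, arXiv:1612.02719.

\bibitem{Two}
`A two-page proof of the Szemer\'edi--Trotter theorem in $\F^2$',
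preprint, 2026, arXiv:2612.38644.

\end{thebibliography}

\end{document}
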